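\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\d}{{\mathrm{d}}}

\begin{document}

\begin{center}
{\Large {\bf Closed time-like curves in bigravity solutions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\begin{abstract}
We ask when closed time-like curves can be assembled from the light cones of the two metrics $f$ and $g$ of bigravity. Such curves are known to be absent in the static spherically symmetric solutions of type I. In the ghost-free theory, infinitesimal ones are excluded by the existence of the principal square root of $g^{-1}f$. We show that in spherical symmetry this local condition is also sufficient globally: if the space of orbits is simply connected, the two metrics share a time function, for any interaction, matter content and time dependence. Without spherical symmetry, causality can fail. Whenever the ghost-free theory has a type I branch, and the vacuum energies are adjusted to cancel the effective cosmological constants, we give an explicit smooth vacuum solution on $\mathbb{R}^4$ in which each metric is a complete Minkowski metric, and in which one time-like geodesic of $f$ and one of $g$ form a closed future directed curve. The eigenvalues of $g^{-1}f$ can be kept arbitrarily close to a constant. Similar solutions exist on regions of (Anti) de Sitter space. For all the remaining couplings, a solution with Einstein metrics has no closed causal curves other than those of one of its metrics.
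\end{abstract}

\section{Introduction}

Theories of gravity with two interacting metrics go back to the $f-g$ model of Isham, Salam and Strathdee \cite{ISS}. For a generic interaction they propagate a ghost \cite{BD}. The potential of de Rham, Gabadadze and Tolley \cite{dRGT} removes this mode, also when both metrics are dynamical \cite{HR}, and it has become the standard setting for the study of massive gravitons. Each metric has its own light cones and may be coupled to its own matter. Since the two sectors interact, a message can be relayed from one to the other, and the causal relations between events are generated by both families of cones (see \cite{CDLV} for a general discussion). It is therefore not enough to know that $f$ and $g$ are well behaved separately.

Blas, Deffayet and Garriga \cite{BDG} studied this problem for the static and spherically symmetric solutions of the $f-g$ model. In the non-diagonal, or type I, solutions the two sets of cones can be very different, but they found that geodesics of the two metrics never combine into a closed time-like curve. The possibility of closed null curves on a common horizon was left open. Restrictions on the horizons themselves were later obtained in \cite{DJ}. For the ghost-free theory, Hassan and Kocic \cite{HK} proved that whenever the principal square root of $g^{-1}f$ exists, the metrics have a common time-like vector and a common space-like surface element. This excludes infinitesimal closed causal curves, and it rules out the acausal backgrounds of \cite{DIOW}. It is, however, a statement about one point at a time. Closed curves of finite size have been discussed for the extra polarizations of the massive graviton, using either a periodic coordinate \cite{BRHT} or an approximate superposition of two waves \cite{CLR}. To our knowledge, it has remained open whether an exact solution with two causal metrics and a principal square root can contain a closed time-like curve made from the two metric cones. The purpose of this paper is to show that it can, and to determine which assumptions prevent it.

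In Section 2, we recall the equations of the ghost-free theory and its type I solutions. Section 3 contains our results. We first extend the conclusion of \cite{BDG} to all spherically symmetric space-times with a principal square root, static or not. We then construct a type I solution in which both metrics are Minkowski, and exhibit a closed time-like curve in it. The construction is also carried over to a non-vanishing cosmological constant. Section 4 gives our conclusions. The couplings which have no type I branch are treated in an Appendix.

\section{Einstein solutions in ghost-free bigravity}

We use the signature $(+,-,-,-)$. The vacuum action of \cite{HR} is
\be
\label{action}
S=-\int \d^4x\, \frac{\sqrt{-g}\,R_g}{2\kappa_g}-\int \d^4x\, \frac{\sqrt{-f}\,R_f}{2\kappa_f}
-\int \d^4x\,\sqrt{-g}\,\sum_{n=0}^4\beta_n e_n(X),
\ee
where $X=\sqrt{g^{-1}f}$ and $\det(1+tX)=\sum_n e_n(X)t^n$. The constants $\beta_1,\beta_2,\beta_3$ define the interaction, while $\beta_0$ and $\beta_4$ are the vacuum energies of the two sectors. As in \cite{HK}, $X$ is the principal square root, whose eigenvalues $\sigma_1,\dots,\sigma_4$ have positive real part. It exists precisely when
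\be
\label{principal}
g^{-1}f \ \ \mbox{has no eigenvalue in}\ \ (-\infty,0].
\ee
With mixed indices, the equations of motion are $G^g=\kappa_gT^g$ and $G^f=\kappa_fT^f$, where
\be
\label{stress}
T^g=P(X),\qquad P(\sigma)=\sum_{n=0}^3\beta_n\sum_{k=0}^n(-1)^k e_{n-k}(X)\,\sigma^k .
\ee
The tensor $T^f$ is obtained by the substitutions $X\to X^{-1}$ and $\beta_n\to\beta_{4-n}$.

It is convenient to introduce
\be
B(\sigma,\sigma')=\beta_1+\beta_2(\sigma+\sigma')+\beta_3\sigma\sigma',\qquad Q(\sigma)=B(\sigma,\sigma).
\ee
The inner sum in (\ref{stress}) is the coefficient of $t^n$ in $\det(1+tX)/(1+t\sigma)$. Evaluating this expression and its derivative at an eigenvalue, we find
\be
\label{Peig}
P(\sigma_1)=\beta_0+\beta_1(\sigma_3+\sigma_4)+\beta_2\sigma_3\sigma_4+\sigma_2B(\sigma_3,\sigma_4),
\ee
\be
\label{Pder}
P'(\sigma_1)=-B(\sigma_3,\sigma_4)\quad\mbox{if}\quad \sigma_1=\sigma_2,
\ee
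and similarly for any permutation of the labels. The theories fall into two classes, according to whether or not $Q$ has a positive root.

\subsection{Type I solutions}

Suppose that
\be
\label{root}
Q(C)=\beta_1+2\beta_2C+\beta_3C^2=0\quad\mbox{for some}\quad C>0 .
\ee
This requires no fine tuning. It holds, for instance, whenever $\beta_1\beta_3<0$. Let $X$ be diagonalizable with eigenvalues $(C,C,C,\sigma)$, where $\sigma>0$ is any function. By (\ref{Peig}), all eigenvalues of $T^g$ are then equal to $\beta_0+2\beta_1C+\beta_2C^2$. The same argument applies to $T^f$, because $\beta_3+2\beta_2C^{-1}+\beta_1C^{-2}=0$. The equations of motion reduce to
\be
\label{einstein}
G^g_{\mu\nu}=\Lambda_g\, g_{\mu\nu},\qquad G^f_{\mu\nu}=\Lambda_f f_{\mu\nu},
\ee
with
\be
\label{lambdas}
\frac{\Lambda_g}{\kappa_g}=\beta_0+2\beta_1C+\beta_2C^2,\qquad
\frac{\Lambda_f}{\kappa_f}=\beta_4+\frac{2\beta_3}{C}+\frac{\beta_2}{C^2}.
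\ee
This branch is well known \cite{Volkov,KHTM}, and we shall call it type I. It is the counterpart of the type I solutions of \cite{BDG}, in which the eigenvalues of $g^{-1}f$ are $\frac23(1,1,1,\beta^{-1})$, with $\beta>0$ an integration constant. The difference which will matter here is that in the ghost-free theory the fourth eigenvalue need not be constant.

We shall use metrics which are related by
\be
\label{rankone}
f=C^2\left(g-\chi\,\d w^2\right),
\ee
where $\chi$ and $w$ are functions and the gradient of $w$ is space-like for $g$. In this case $g^{-1}f$ is equal to $C^2$ on the hyperplane $\d w=0$, and the gradient of $w$ is an eigenvector with eigenvalue
\be
\label{sigma}
\sigma^2=C^2\left(1-\chi\, g^{\mu\nu}\partial_\mu w\,\partial_\nu w\right).
\ee
Hence, any pair of the form (\ref{rankone}) which satisfies (\ref{einstein}) and has $\sigma^2>0$ solves the equations of motion. Note that the light cones are nested at each point. The cone of $f$ lies inside that of $g$ where $\chi\geq0$, and the reverse is true where $\chi\leq 0$.

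\subsection{Couplings without a type I branch}

When (\ref{root}) fails, the Einstein solutions are much more rigid. In the Appendix, we show the following.

\medskip\noindent
{\bf (A)} {\it Suppose that $Q$ has no positive root. In any connected vacuum solution of (\ref{action}) in which $g$ is an Einstein metric, the light cones of one of the metrics contain those of the other at all points.}

\section{Causal structure of the solutions}

We choose the time orientations so that a vector which is time-like for both metrics is future directed either for both or for neither. A piecewise $C^1$ curve will be called a {\it mixed causal curve} if its tangent is everywhere non-zero, future directed and causal for at least one of the metrics. Mixed time-like curves are defined in the same way. These include the curves made of geodesics of both metrics which were considered in \cite{BDG}. In the situation described in (A), a mixed causal curve is just a causal curve of the metric with the wider cones, and no new closed curves can arise.

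\subsection{Spherically symmetric space-times}

If the metrics have a common spherical symmetry, they can be written as
\be
\label{spherical}
g=g_\Sigma-r_g^2\,\d\Omega^2,\qquad f=f_\Sigma-r_f^2\,\d\Omega^2 .
\ee
Here $g_\Sigma$ and $f_\Sigma$ are smooth Lorentzian metrics on the two-dimensional space of orbits $\Sigma$, and $r_g,r_f$ are functions on $\Sigma$. We allow $\Sigma$ to have a boundary, consisting of regular centres $r_g=r_f=0$. No field equations are needed for the following result.

\medskip\noindent
{\bf (B)} {\it Let the metrics (\ref{spherical}) satisfy (\ref{principal}), and let $\Sigma$ be simply connected. Then there is a continuous function $\tau$ which increases strictly along every mixed causal curve. Away from the centres, $\tau$ is smooth and its level surfaces are space-like for both metrics. In particular, there are no closed mixed causal curves, either time-like or null.}
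\medskip

The proof has three steps.

{\em a:} We first check that at each point of $\Sigma$ the metrics have a common time-like direction and a common space-like direction. This is the two-dimensional case of the theorem of \cite{HK}. In a null basis for $g_\Sigma$, the norms of the vector $(1,k)$ are
\be
g_\Sigma=2k,\qquad f_\Sigma=A+2Ek+Dk^2,\qquad E^2>AD .
\ee
The eigenvalues of $g_\Sigma^{-1}f_\Sigma$ are $E\pm\sqrt{AD}$, and they are also eigenvalues of $g^{-1}f$. Thus (\ref{principal}) implies $E>0$ whenever $AD\geq0$.

If $A>0$, both norms are positive for small $k>0$. If $D>0$, they are both positive for large $k$. Otherwise $A,D\leq0$ and $E>0$. We then take $k=-E/D$, which gives $f_\Sigma=(AD-E^2)/D>0$, or a large $k$ if $D=0$. Likewise, both norms are negative for small $k<0$ if $A<0$, and for large negative $k$ if $D<0$. Otherwise $A,D\geq 0$ and $E>0$, and we take $k=-E/D$, or a large negative $k$ if $D=0$.

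{\em b:} Next, we construct a metric whose cones contain those of $g_\Sigma$ and $f_\Sigma$. The unoriented directions at a point form a circle, on which the time-like directions of each metric form an open arc. By step {\em a}, the two arcs meet and do not cover the circle, so their intersection is a single arc. The same holds for the space-like arcs. Hence the common time-like vectors form two opposite open convex cones, and so do the common space-like vectors.

Since $\Sigma$ is simply connected, we can select one cone of each pair continuously. A partition of unity then gives smooth vector fields $T$ and $R$ which are, respectively, time-like and space-like for both metrics. We take $T$ to point to the future, and denote by $(\omega,\nu)$ the basis dual to $(T,R)$. The kernel of $\omega$ is space-like, so $\omega(\xi)>0$ for any future directed causal vector $\xi$ of either metric. The ratio $|\nu(\xi)|/\omega(\xi)$ is therefore locally bounded on these vectors, and it is strictly smaller than some smooth positive function $K$. All of them are future directed and time-like for the Lorentzian metric
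\be
\gamma=K^2\omega^2-\nu^2 .
\ee

{\em c:} We now use two standard theorems. Every simply connected two-dimensional space-time is stably causal (\cite{MS}, Theorem 3.55), and every stably causal space-time admits a smooth function with time-like gradient \cite{BS}. If $\Sigma$ has a boundary, we first extend $\gamma$ to a thin outer collar, which does not change the fundamental group. We obtain a smooth function $\tau$ on $\Sigma$ with $\d\tau>0$ on the future cones of $\gamma$, and we regard it as a function on space-time.

By (\ref{spherical}), a future directed causal vector of $g$ or $f$ projects to a non-zero future directed causal vector of $g_\Sigma$ or $f_\Sigma$. When a curve is at a centre, we use coordinates $(t,\vec x)$ in which rotations act linearly. The projected curve then has the right derivative $(\dot t,|\dot{\vec x}|)$, which has the same norm as the original tangent. Thus $\tau$ has a positive right derivative everywhere along a mixed causal curve, and it increases strictly. This proves (B).

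The type I solutions of \cite{BDG} satisfy (\ref{principal}) for all $\beta>0$. Therefore (B) applies to any simply connected region of their $(t,r)$ geometry, or of its extension, in which both metrics are real and regular. No separate discussion of horizons is needed, and closed null curves on a common horizon are excluded. The result applies equally to type II solutions, to cosmologies and to gravitational collapse, as long as (\ref{principal}) holds. If $\Sigma$ is not simply connected, we may pass to its universal cover. It follows that a closed mixed causal curve must wind around a non-contractible loop of $\Sigma$.

\subsection{Minkowski with Minkowski}

We now drop spherical symmetry. Our main result, which is proved in this Subsection and the next, is the following.

\medskip\noindent
{\bf (C)} {\it Suppose that (\ref{root}) holds, and choose $\beta_0$ and $\beta_4$ in (\ref{lambdas}) so that $\Lambda_g=\Lambda_f=0$. For every $0<\lambda<1$ there is a smooth vacuum solution of (\ref{action}) on $\mathbb{R}^4$ with these properties:
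\begin{itemize}
\item[(i)] Each of $g$ and $f$ is isometric to the whole of Minkowski space.
\item[(ii)] At every point the light cones are nested, and $X$ is diagonalizable with eigenvalues $(C,C,C,\sigma)$, where
\be
\label{pinch}
\frac{1-\lambda}{1+\lambda}\leq\frac{\sigma}{C}\leq\frac{1+\lambda}{1-\lambda}.
\ee
\item[(iii)] There are two events $p$ and $q$ such that a future directed time-like geodesic of $f$ runs from $p$ to $q$, and a future directed time-like geodesic of $g$ runs from $q$ to $p$.
\end{itemize}}

The first step is to find a non-trivial solution which reduces to $f=C^2g$ on one side of a time-like hyperplane. We take
\be
\label{flat}
g=2\,\d u\,\d v-\d y^2-\d z^2,
\ee
with $u$ and $v$ non-decreasing towards the future, and look for a second flat metric of the form $f=C^2\Phi^*g$, where
\be
\Phi(u,v,y,z)=(u,\,v+V,\,Y,\,z)
\ee
and $V,Y$ depend on $u$ and $y$. We trade $y$ for a new coordinate $w$ and write
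\be
\label{average}
y=a(u,w)-b(u,w),\qquad Y=a(u,w)+b(u,w).
\ee
The use of the half-sum and half-difference of two maps is borrowed from the theory of isometric surfaces \cite{Pogorelov,Izmestiev}. It makes the difference of the metrics bilinear,
\be
\label{difference}
\Phi^*g-g=2\,\d u\,\d V-4\,\d a\,\d b .
\ee
In what follows, the subscripts $u$ and $w$ denote partial derivatives in the coordinates $(u,w)$. The terms in $\d u^2$ and $\d u\,\d w$ cancel in (\ref{difference}) if
\be
\label{Veq}
V_u=2a_ub_u,\qquad V_w=2(a_ub_w+a_wb_u).
\ee
These two equations are compatible precisely when
\be
\label{master}
a_{uu}b_w+a_wb_{uu}=0 .
\ee
In that case we are left with
\be
\label{halfsol}
\Phi^*g=g-4a_wb_w\,\d w^2,
\ee
which is of the form (\ref{rankone}).

Eq.~(\ref{master}) is satisfied if $a$ and $b$ solve heat equations which run in opposite directions of $w$. We choose
\be
\label{ab}
a=w\,e^{u^2w^2/4},\qquad
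b=\left\{\begin{array}{ll}\lambda\, e^{-1/w^2}\cos u, & w>0,\\[1mm] 0, & w\leq0.\end{array}\right.
\ee
Both functions are smooth on the whole $(u,w)$ plane. Differentiating, we have
\be
\label{heat}
a_w=\left(1+\frac{u^2w^2}{2}\right)e^{u^2w^2/4},\qquad
a_{uu}=\frac{w^3}{2}\,a_w,\qquad b_{uu}=-\frac{w^3}{2}\,b_w,
\ee
and (\ref{master}) follows. Integrating the first of Eqs.~(\ref{Veq}) from $u=0$ gives $V=0$ for $w\leq0$, and
\be
\label{V}
V=-\lambda\,w^3e^{-1/w^2}\int_0^u u'\,e^{u'^2w^2/4}\sin u'\,\d u'\qquad (w>0).
\ee
This function is also smooth. It satisfies the second of Eqs.~(\ref{Veq}), because both sides vanish at $u=0$ and their $u$-derivatives agree by (\ref{master}).

Let us check that the solution is globally regular. For $w>0$, the maximum of $2w^{-3}e^{-1/w^2}$ is $2(3/2e)^{3/2}<1$. Hence
\be
\label{bounds}
|b_w|\leq\lambda,\qquad a_w\geq1,\qquad y_w\geq1-\lambda,\qquad Y_w\geq 1-\lambda .
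\ee
For each $u$, both $y$ and $Y$ are therefore diffeomorphisms of the $w$ line onto $\mathbb{R}$, and they vanish at $w=0$. It follows that $w$ is a global coordinate, and that $\Phi$ is a diffeomorphism of $\mathbb{R}^4$. It preserves the half-space $y>0$, and it is the identity for $y\leq0$.

Since $w$ depends only on $u$ and $y$, we have $g^{\mu\nu}\partial_\mu w\,\partial_\nu w=-y_w^{-2}<0$. Eq.~(\ref{sigma}), with $\chi=4a_wb_w$, then gives
\be
\frac{\sigma}{C}=\frac{Y_w}{y_w}=\frac{a_w+b_w}{a_w-b_w},
\ee
which obeys (\ref{pinch}) on account of (\ref{bounds}). Both metrics are flat, so (\ref{einstein}) holds, and we have a smooth vacuum solution.

For $y>0$, the wider cone is that of $g$ where $\cos u>0$, and that of $f$ where $\cos u<0$. The map $\Phi$ preserves $u$ and the null vector $\partial_v$. Hence, for either metric, a time-like vector is future directed exactly when $\d u>0$. In particular, the time orientation which $f$ inherits through $\Phi$ agrees with that of $g$. It also follows that this solution has no closed mixed time-like curves by itself.

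\subsection{Closed time-like curves}

We now place a second copy of the solution in the half-space $y<0$, with the roles of $u$ and $v$ exchanged. Combining two time advances in opposite directions is a familiar way of looking for closed curves \cite{Adams,CLR}. Here the two copies have disjoint interiors, and they can be combined without any approximation.

For $s>0$, consider the map
\be
\iota(u,v,y,z)=(sv,\;u/s,\;-y,\;z).
\ee
It is an isometry of $g$ which preserves the time orientation and is its own inverse. The diffeomorphism $\iota\circ\Phi\circ\iota$ preserves the half-space $y<0$ and is the identity for $y\geq0$. We define
\be
\label{full}
\Psi=\Phi\circ(\iota\circ\Phi\circ\iota),\qquad f=C^2\,\Psi^*g .
\ee
The map $\Psi$ is a smooth diffeomorphism of $\mathbb{R}^4$, equal to $\Phi$ for $y\geq0$ and to $\iota\circ\Phi\circ\iota$ for $y\leq0$. Thus $f$ is a complete Minkowski metric, and the components of $C\Psi$ are global inertial coordinates for it. This proves (i).

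For $y\geq0$ the pair $(g,f)$ is the solution of the previous Subsection, and for $y\leq0$ it is the pull-back of that solution by $\iota$. So $X$ has the eigenvalues described in (ii) at every point, the cones are nested, and the time orientations agree. The equations of motion hold everywhere. This includes the hyperplane $y=0$, where $f-C^2g$ vanishes together with all its derivatives.

It remains to prove (iii). At $u=\pm\pi/2$ and $w=1$ we have $b=0$, and from (\ref{ab}) and (\ref{V})
\be
y=Y=y_0\equiv e^{\pi^2/16},\qquad V=\mp N,
\ee
where
\be
\label{N}
N=\frac{\lambda}{e}\int_0^{\pi/2}u\,e^{u^2/4}\sin u\,\d u>\frac{\lambda}{e}.
\ee
Let us choose
\be
\label{boost}
s=\frac{8\,e^2y_0^2}{\lambda^2},\qquad\mbox{so that}\qquad sN^2>8y_0^2,
\ee
and consider the events
\be
p=\left(\frac{\pi}{2},\ \frac N2-\frac{\pi}{2s},\ y_0,\ 0\right),\qquad
q=\left(\frac{\pi}{2}-\frac{sN}{2},\ -\frac{\pi}{2s},\ -y_0,\ 0\right).
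\ee
The event $p$ has $u=\pi/2$ and $w=1$, so $\Phi$ shifts its $v$ coordinate by $-N$. The event $\iota(q)$ has $u=-\pi/2$ and $w=1$, so $\Phi$ shifts its $v$ coordinate by $+N$. After applying $\iota$ once more, this becomes a shift of the $u$ coordinate of $q$ by $sN$. In other words,
\be
\Psi(p)=p-(0,N,0,0),\qquad \Psi(q)=q+(sN,0,0,0).
\ee
The separations of the two events, in the inertial frames of the two metrics, are therefore
\be
\label{separations}
p-q=\left(\frac{sN}{2},\ \frac N2,\ 2y_0,\ 0\right),\qquad
\Psi(q)-\Psi(p)=\left(\frac{sN}{2},\ \frac N2,\ -2y_0,\ 0\right).
\ee
Both vectors have positive $u$ and $v$ components. Both have the norm $sN^2/2-4y_0^2$, which is positive by (\ref{boost}). Hence the straight segment from $q$ to $p$ is a future directed time-like geodesic of $g$. Likewise, the preimage under $\Psi$ of the straight segment from $\Psi(p)$ to $\Psi(q)$ is a future directed time-like geodesic of $f$, which runs from $p$ to $q$. This completes the proof of (C).

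An inertial observer in the $g$ sector who passes through $q$ and $p$ can thus emit a particle of the $f$ sector at $p$, and receive it at the earlier event $q$. Nothing of this is visible in either metric separately, since both are flat, geodesically complete and globally hyperbolic. Nor can it be detected by requiring the eigenvalues of $X$ to be close to $C$, since $\lambda$ is arbitrary. As $\lambda$ decreases, only the relative boost $s$ between the two half-spaces has to grow. The loop can have any size, because multiplying both metrics by the same positive constant gives another solution.

\subsection{(Anti) de Sitter with (Anti) de Sitter}

The effect does not depend on the vanishing of the curvature. Let us assume (\ref{root}) and only the single relation
\be
\Lambda_g=C^2\Lambda_f\neq0,
\ee
which states that $f=C^2g$ is a solution for a suitable Einstein metric $g$.

For $\Lambda_g=-3/\ell^2$, it suffices to multiply both metrics (\ref{flat}) and (\ref{full}) by $\ell^2/z^2$. Since $\Psi$ does not change $z$, each of them becomes a full Poincar\'e patch of Anti-de Sitter space on $z>0$, with the required curvature. The matrix $X$ and the light cones are unchanged, and the closed curve can be translated to any positive value of $z$.

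For either sign of $\Lambda_g$, we can obtain a solution on a ball by a version of Pogorelov's map \cite{Pogorelov,Izmestiev}. Let $x=(u,v,y,z)$ range over a closed coordinate ball which contains the closed curve in its interior. Denoting the product (\ref{flat}) by a dot, we define
\be
m=\tfrac12(\Psi+x),\qquad \delta=\tfrac12(\Psi-x),\qquad h=\Psi^*g-g=4\,\d m\cdot\d\delta .
\ee
Add a fifth flat direction, with line element $-\epsilon\,(\d Z^5)^2$. The hyperboloid $\langle Z,Z\rangle=-\epsilon\ell^2$ is de Sitter space for $\epsilon=1$ and Anti-de Sitter space for $\epsilon=-1$. The two vectors
\be
W_\pm=\left(m\pm\delta,\ \ \ell\pm\frac{\epsilon}{\ell}\,m\cdot\delta\right)
\ee
have the same norm $-\epsilon\ell^2\rho^2$, where
\be
\rho^2=1-\epsilon\,\frac{m\cdot m+\delta\cdot\delta}{\ell^2}+\frac{(m\cdot\delta)^2}{\ell^4}
\ee
is positive for large $\ell$. Hence $Z_\pm=W_\pm/\rho$ lie on the hyperboloid. We have
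$$
\langle\d W_\pm,\d W_\pm\rangle=\rho^2\langle\d Z_\pm,\d Z_\pm\rangle-\epsilon\ell^2\d\rho^2,\qquad
\langle\d W_+,\d W_+\rangle-\langle\d W_-,\d W_-\rangle=h .
$$
Therefore the metrics $g_\ell=\langle\d Z_-,\d Z_-\rangle$ and $f_\ell=C^2\langle\d Z_+,\d Z_+\rangle$ are related by
\be
\label{fell}
f_\ell=C^2\left(g_\ell+\rho^{-2}h\right).
\ee

As $\ell\to\infty$, the first four components of $Z_-$ and $Z_+$ converge to $x$ and $\Psi$ in $C^1$ on the ball, and $\d Z^5_\pm\to0$. So $g_\ell\to g$ and $f_\ell\to f$ uniformly. For large $\ell$, both maps are then embeddings into the hyperboloid, and the component $Z^u_\pm+Z^v_\pm$ is a time function for the corresponding metric. Thus neither metric has closed causal curves. In each half of the ball, (\ref{fell}) is of the form (\ref{rankone}), with a space-like gradient and $\sigma^2>0$, since these are open conditions. The two segments of the closed curve remain time-like for the same reason. Finally, we multiply $g_\ell$ and $f_\ell$ by a common constant so that the cosmological constant of the first is $\Lambda_g$. That of the second is then $\Lambda_g/C^2=\Lambda_f$, and we have a vacuum solution with a closed mixed time-like curve.

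\section{Conclusions}

We have studied the causal relations generated jointly by the two metrics of bigravity. The absence of closed time-like curves found in \cite{BDG} holds well beyond static type I solutions. In any spherically symmetric space-time with a simply connected space of orbits, the existence of the principal square root is enough to provide a common time function. The reason is the two-dimensional nature of the problem, and the field equations play no role.

Without this symmetry the conclusion is false. The solution (\ref{full}) is smooth and explicit, it has no matter and no identifications, and both of its metrics are Minkowski. It satisfies the local condition of \cite{HK} everywhere. Nevertheless, two events in it are in opposite temporal order for $f$ and for $g$. In the maximal extensions of \cite{BDG}, global hyperbolicity was lost by joining several conformal diagrams along surfaces where one of the metrics is not defined. Here there is a single copy of each geometry, the equations hold at every point, and chronology itself is lost.

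Together, (A) and (C) give a sharp criterion for solutions with Einstein metrics. For given $\beta_1,\beta_2,\beta_3$, consider the possibility that, for some choice of vacuum energies, such a solution has a closed mixed time-like curve while neither metric has a closed causal curve. This happens if and only if $\beta_1+2\beta_2C+\beta_3C^2$ has a positive root.

Let us also state the limits of these results. The counterexample uses the freedom in the fourth eigenvalue of $X$, and we make no corresponding claim for the interaction considered in \cite{BDG}. It lies on the type I branch, where the Pauli-Fierz mass around $f=C^2g$, which is proportional to $Q(C)$, vanishes. We have not studied its stability, or its validity in an effective theory. Whether closed mixed curves can develop from regular data near a vacuum with non-zero graviton mass is a separate question, which we leave open.

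\section*{Appendix A: Couplings without a type I branch}

Here we prove (A). The algebraic part can also be read off from the classification of \cite{KHTM}, but we give a direct argument. Since $g$ is an Einstein metric, $P(X)$ is a constant multiple $\Lambda/\kappa_g$ of the identity. Let $\{i,j,k,l\}=\{1,2,3,4\}$. By (\ref{Peig}) and (\ref{Pder}),
\be
\label{Bzero}
B(\sigma_k,\sigma_l)=0
\ee
whenever $\sigma_i\neq\sigma_j$, and also whenever $\sigma_i=\sigma_j$ is an eigenvalue with a non-trivial Jordan block. For $\sigma>0$, the function $B(\sigma,\cdot)$ is affine with real coefficients, and by assumption it does not vanish at $\sigma$. Hence it has at most one zero, which is real.

In Lorentzian signature, $X$ has at most one pair of non-real eigenvalues \cite{HK}, so we may take $\sigma_3,\sigma_4>0$. If $\sigma_1$ and $\sigma_2$ were not real, $\sigma_1\neq\sigma_3$ would give $B(\sigma_4,\sigma_2)=0$, which is impossible. Thus all four eigenvalues are positive. If three of them, say $\sigma_1,\sigma_2,\sigma_3$, were distinct, $B(\sigma_4,\cdot)$ would vanish at both $\sigma_1$ and $\sigma_2$, which is again impossible. The pattern $(\sigma,\sigma,\sigma,\sigma')$ with $\sigma'\neq\sigma$ would give $Q(\sigma)=0$. Therefore the spectrum is $(\sigma,\sigma,\sigma',\sigma')$, possibly with $\sigma=\sigma'$. A non-trivial Jordan block would give $Q(\sigma)=0$ or $Q(\sigma')=0$, so $X$ is diagonalizable.

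Next, we show that the spectrum is constant. If $\sigma=\sigma'$, Eq.~(\ref{Peig}) reads
\be
\beta_0+3\beta_1\sigma+3\beta_2\sigma^2+\beta_3\sigma^3=\Lambda/\kappa_g .
\ee
The left hand side has derivative $3Q$, so there is at most one positive solution. If $\sigma\neq\sigma'$, Eqs.~(\ref{Peig}) and (\ref{Bzero}) give
\be
\beta_0+\beta_1(\sigma+\sigma')+\beta_2\sigma\sigma'=\Lambda/\kappa_g,\qquad
\beta_1+\beta_2(\sigma+\sigma')+\beta_3\sigma\sigma'=0 .
\ee
This is a linear system for $\sigma+\sigma'$ and $\sigma\sigma'$, with determinant $\beta_1\beta_3-\beta_2^2$. The identity
\be
Q(\sigma)Q(\sigma')-B(\sigma,\sigma')^2=(\beta_1\beta_3-\beta_2^2)(\sigma-\sigma')^2
\ee
shows that the determinant is non-zero, and so the pair $\{\sigma,\sigma'\}$ is unique. There are thus at most two possible spectra. By continuity, only one of them occurs in a connected space-time.

If $\sigma=\sigma'$, then $f=\sigma^2g$ and the cones coincide. Otherwise, since $X$ is self-adjoint for $g$, its eigenspaces are two orthogonal planes, one Lorentzian and one space-like. By connectedness, the Lorentzian plane belongs to the same eigenvalue at all points, and we call this eigenvalue $\sigma$. Writing $g_\perp$ for the space-like block of $g$, we have
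\be
f-\sigma^2g=(\sigma'^2-\sigma^2)\,g_\perp .
\ee
The right hand side is semi-definite, with the same sign everywhere. Hence the cones of one metric contain those of the other at all points, as stated in (A).

\end{document}
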